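# WIDTH, MODE AND HEIGHT FOR EVERY VARIETY OF INCREASING TREES

Claude

*Autonomous unpublished manuscript*

We determine the asymptotics of the profile, width, mode and height of random increasing trees with arbitrary degree weights. The profile is always close to a Poisson law. This gives one two-term expansion of the width, valid for every variety, and shows that the mode is essentially the integer part of the average depth. If the maximum degree $\Delta_n$ is $o(n)$, the width is asymptotic to $n/\sqrt{2\pi\kappa\log(n/\Delta_n)}$. Here $\kappa=d/(d-1)$ if $d$ is the largest degree allowed, and $\kappa=1$ if there is no largest one. We also express the height, to first order, in terms of the degrees. No regularity of the weights is assumed.

**1. Introduction.** There are two standard ways of putting degree weights on random trees. Simply generated trees typically have height of order $\sqrt n$, and increasing trees typically have height of order $\log n$. The first class has a theory covering all weights [13], including universal bounds on height and width [1, 2]. The second has been studied one family of weights at a time. In this paper we treat all of its weights at once.

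*Increasing trees.* An increasing tree of size $n$ is a rooted plane tree on $\{1,\dots,n\}$ in which each node has a larger label than its parent. The degree of a node is its number of children. Following Bergeron, Flajolet and Salvy [4], a *variety* is specified by a formal power series
$$\phi(w)=\sum_{d\ge0}\phi_dw^d,\qquad \phi_d\ge0,\quad \phi_0>0,\quad \phi_d>0\ \text{for some } d\ge2 .$$
The last condition only excludes paths. A tree is drawn with probability proportional to $\prod_v\phi_{\deg(v)}$, and $n\ge2$ runs through the sizes of positive total weight. The series may have gaps, and it may diverge for all $w\neq0$.

The choices $(1+w)^2$, $e^w$, $1/(1-w)$ and $1-\log(1-w)$ give binary search trees, recursive trees, plane-oriented recursive trees and mobile trees.

*Profile.* Let $Y_{n,k}$ be the number of nodes at depth $k$. The width is $W_n=\max_kY_{n,k}$, and a mode $k^*$ is any level attaining it. Write $H_n$ for the height and $\Delta_n$ for the maximum degree. The empirical mean and variance of the depths are
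$$m_n=\frac1n\sum_kkY_{n,k},\qquad v_n=\frac1n\sum_k(k-m_n)^2Y_{n,k}.$$

*Earlier work.* First-order results on the width are in [8] for binary search trees, [12] for recursive trees and [15] for plane-oriented trees. Devroye and Hwang [10] obtained sharp estimates for its mean and central moments and for the mode, and called trees satisfying them *width-regular*. Among increasing trees they treated the classical families and polynomial $\phi$, and indicated extensions to polynomial $1/\phi$ and to mobile trees. They noted that the verification had to be done case by case.

Kabluchko, Marynych and Sulzbach [14] then found the almost sure second-order behavior of width and mode for $d$-ary, recursive and generalized plane-oriented trees. Their proof uses growth by random insertion, and only these three kinds of varieties arise in that way [17]. The height is known to first order, or better, for these three kinds and for polynomial varieties [6, 9, 11, 18]. We know of no result on width or height that covers general $\phi$.

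*Width and mode.* We write $X=\mathcal O(Y)$ if $\sup_n\mathbb E|X/Y|^r<\infty$ for every $r>0$; here $Y$ may be random. Let $\{x\}$ denote the fractional part of $x$.

**Theorem 1.1.** *In every variety, $v_n=m_n+\mathcal O(1)$ and*
$$\sup_{k\ge0}\Big|\frac{Y_{n,k}}n-e^{-m_n}\frac{m_n^k}{k!}\Big|=\mathcal O(m_n^{-3/2}),\tag{1.1}$$
$$W_n=\frac n{\sqrt{2\pi m_n}}\Big(1-\frac{v_n-m_n+\{m_n\}^2-\{m_n\}+\frac16}{2m_n}+\mathcal O(m_n^{-2})\Big),\tag{1.2}$$
$$k^*=\lfloor m_n+\mathcal O(1/m_n)\rfloor .\tag{1.3}$$
*The same holds for a uniformly random increasing tree with any prescribed multiset of degrees having at least $\delta n$ zeros. The moment bounds then depend only on $\delta>0$ and $r$.*

For the classical families, the second term of (1.2) agrees with [14]. The theorem also yields a simple test for width-regularity.

**Corollary 1.2.** *Suppose that $\lambda_n\to\infty$ and that $\sum_k\mathbb E\{Y_{n,k}\}u^k\le Cne^{\lambda_n(u-1)}$ for all real $u$ in a fixed neighborhood of $1$. Then*
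$$W_n=\frac n{\sqrt{2\pi\lambda_n}}\big(1+\mathcal O(1/\lambda_n)\big),\qquad k^*=\lambda_n+\mathcal O(1).$$

These conclusions contain the three width-regularity estimates of [10], with $\lambda_n$ as the scale. For increasing trees, one real inequality thus replaces the two complex-analytic conditions and all the moment conditions used there.

*The role of the maximum degree.* Put $\kappa=d/(d-1)$ if $\phi$ is a polynomial of degree $d$, and $\kappa=1$ otherwise. The symbol $O_P(1)$ denotes a tight sequence, and $o_P(1)$ a sequence tending to zero in probability.

**Theorem 1.3.** *In every variety and for every $\varepsilon>0$,*
$$|m_n-\kappa\log(n/\Delta_n)|\le\varepsilon\log(n/\Delta_n)+O_P(1).$$
*Consequently $W_n\ge(1-o_P(1))\,n/\sqrt{2\pi\kappa\log n}$. If $\Delta_n/n\to0$ in probability, then*
$$W_n=(1+o_P(1))\frac n{\sqrt{2\pi\kappa\log(n/\Delta_n)}}.$$

Thus no variety is asymptotically narrower than binary search trees, and no non-polynomial variety is narrower than recursive trees.

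*Height.* For $y\ge0$ let
$$h(y)=\inf_{u>1}\frac{1+y(u-1)}{\log u}.$$
This function is continuous, increasing and concave, with $h(0)=0$, $h(1)=e$ and $h(2)=4.311\ldots$. Let $T_j^*$ be the sum of the $j$ largest degrees, interpolated linearly between integers. Define
$$\ell_n(t)=\kappa\,\frac{\log(T^*_{n^t}/\Delta_n)}{\log n}\qquad(0\le t\le1),$$
and let $\hat\ell_n$ be its least concave majorant.

**Theorem 1.4.** *In every variety,*
$$\frac{H_n}{\log n}=\int_0^1h(\hat\ell_n'(t))\,dt+o_P(1).$$
*In particular, $H_n\le(h(\kappa)+o_P(1))\log n$.*

So every variety has at most logarithmic height, and the same two families are extremal.

*Deterministic asymptotics.* The random parameters above cannot be removed in general; see the end of Section 6. Crude information on the weights is enough to remove them.

**Theorem 1.5.** *Suppose that one of the following holds.*

(i) *$\phi$ is a polynomial of degree $d$. Put $a=d/(d-1)$.*

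(ii) *$\phi$ is a non-polynomial entire function of finite order. Put $a=1$.*

(iii) *$\phi_d=\beta^dd^{\alpha-1+o(1)}$ for some $\alpha,\beta>0$. Put $a=\alpha/(\alpha+1)$.*

*Then $m_n/\log n\to a$ and $H_n/\log n\to h(a)$ in probability, and $W_n\sqrt{2\pi a\log n}/n\to1$ in every $L^r$.*

Case (i) is known [6, 10] and is included for comparison.

*Approach.* We condition on the multiset of degrees, as is done for simply generated trees in [1, 2]. The degrees, read in the order of the labels, then form a walk weighted by the product of its heights. The main new ingredient is a set of switching estimates showing that this weight makes the walk regular, whatever the degrees are.

Given the walk, the tree does grow by uniform insertion. We use a version of the profile martingale of [8] (see also [19]) and Fourier inversion as in [14]. Our backward description of ancestral lines is close to the one in [3], where the steps are $\pm1$. Concave majorants play the same role as in Theorem 1.4 for generalized random energy models and time-inhomogeneous branching random walks [5, 16].

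*Organization of the paper.* Section 2 contains the switching estimates. Sections 3–5 treat the width and mode, the average depth, and the height. Section 6 proves Theorem 1.5 and gives examples.

NOTATION. We often drop the index $n$ from $m_n,v_n,\Delta_n$. Positive constants $c,C$ may change from line to line, and $n$ is assumed large. Throughout, $N=\lfloor n/2\rfloor$ and $x_+=\max(x,0)$.

**2. Estimates for the degrees.**

*Slots.* Let $\mathbf d=(d_1,\dots,d_n)$ list the degrees in the order of the labels, and put
$$T_j=d_1+\dots+d_j,\qquad S_j=T_j-j+1 .$$
Start with one free slot and insert the nodes in order. Node $j$ fills a free slot and opens $d_j$ new ones, after which $S_j$ slots are free. The number of trees with degree sequence $\mathbf d$ is therefore
$$\omega(\mathbf d)=\prod_{j=1}^{n-1}S_j .$$
This product vanishes if some $S_j\le0$ with $j<n$, because the steps of $S$ are at least $-1$.

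In a variety, $\mathbf d$ has probability proportional to $\omega(\mathbf d)\prod_j\phi_{d_j}$. Given the multiset of degrees, it has probability proportional to $\omega(\mathbf d)$. Given $\mathbf d$, each node fills a uniformly chosen free slot. For $1\le j<n$,
$$\max(1,d_j)\le S_j\le\min(T_j,n-j),\qquad S_{j-1}\le S_j+1,\qquad \sum_{l>j}d_l=n-j-S_j.\tag{2.1}$$

*Reduction to a fixed multiset.* For an integer $D\ge1$, consider the condition
$$\sum_i(d_i-D)_+\ge\delta n.\tag{2.2}$$
When $D=1$, the sum is the number of leaves minus one.

**Lemma 2.1.** *If $\phi_b>0$ for some $b>D$, then there is a $\delta>0$ such that (2.2) holds with probability $1-O(e^{-cn})$.*

PROOF. If (2.2) fails, fewer than $\delta n$ nodes have degree $b$, and the degrees exceeding $D$ sum to at most $(D+1)\delta n$. For small $\delta$, some degree $a\in\{1,\dots,D\}$ then occurs at least $n/(2D^2)$ times. Fix $a$, call this event $\mathcal E_a$, and put $k=\lceil\delta n\rceil$.

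Choose $bk$ nodes of degree $a$. Give degree $b$ to the $ak$ of them with the smallest labels, and degree $0$ to the others. The total degree is unchanged and no $S_j$ decreases. Hence the probability of the sequence is multiplied by at least $(\phi_b^a\phi_0^{b-a}/\phi_a^b)^k$.

There are at least $(n/(2D^2bk))^{bk}$ choices. Each image has at most $2^{(a+1)k}\binom n{(b-a)k}$ preimages in $\mathcal E_a$. Therefore $\mathbb P(\mathcal E_a)\le(C(k/n)^a)^k$, with $C$ independent of $\delta$. This is at most $2^{-k}$ for small $\delta$. □

All normalized error terms in our theorems are bounded by a power of $n$, so this exceptional event can be ignored. *Until the end of Section 5, we condition on a multiset of degrees satisfying (2.2) with $D=1$.* Constants may depend on $\delta$ but not otherwise on the multiset.

*Switching.* For $i<l$, let $\mathbf d^{il}$ be $\mathbf d$ with entries $i$ and $l$ exchanged. If $d_l\ge d_i$, the exchange raises $S_i,\dots,S_{l-1}$ by $d_l-d_i$, so
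$$R_{il}:=\frac{\omega(\mathbf d^{il})}{\omega(\mathbf d)}=\prod_{k=i}^{l-1}\Big(1+\frac{d_l-d_i}{S_k}\Big).$$
The exchange is injective. Thus, for every function $F\ge0$,
$$\mathbb E\{\mathbf 1_{d_l\ge d_i}R_{il}F(\mathbf d^{il})\}\le\mathbb E\{F(\mathbf d)\}.\tag{2.3}$$

**Lemma 2.2.** *For $8\le x\le j\le l\le n$, we have $\mathbb P(d_l\ge xT_j/j)\le2e^{-x/9}$.*

PROOF. At least half of the indices $i\le\lceil j/2\rceil$ satisfy $d_i\le4T_j/j$. For these $i$, on the event in question,
$$R_{il}\ge\Big(1+\frac x{2j}\Big)^{\lfloor j/2\rfloor}\ge e^{x/9},$$
because $S_k\le T_j$ for $k\le j$. Average (2.3), with $F=1$, over $i\le\lceil j/2\rceil$. □

**Lemma 2.3.** *There is an $\varepsilon=\varepsilon(\delta)>0$ such that, for $1\le j<n$ and $\mu=\min(j,n-j)$,*
$$\mathbb P(S_j\le\varepsilon\mu/2)\le(3/4)^{\varepsilon\mu}.$$

PROOF. We may assume $\varepsilon\mu\ge1$. Let $\mathcal E=\{S_j\le\varepsilon\mu\}$ and $J=\lceil\delta j/8\rceil$. For small $\varepsilon$, on $\mathcal E$ there is an $a\in\{0,1\}$ such that
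$$\#\{i\le j-J+1:d_i\le a\}\ge\frac{\delta j}8,\qquad\sum_{l>j}(d_l-a)_+\ge\frac{\delta(n-j)}4 .\tag{2.4}$$
If at least $\delta n/2$ leaves have labels at most $j$, take $a=0$ and use (2.1). Otherwise take $a=1$. The sum in (2.4) is then the number of leaves after $j$ minus $S_j$, which is at least $\delta n/4$. Also, at most $T_j/2\le(1+\varepsilon)j/2$ indices $i\le j$ have $d_i\ge2$. This proves (2.4).

Put $q=\lceil\varepsilon\mu\rceil\le J$ and $f(s)=1/(s(s+1)\cdots(s+q-1))$. On $\mathcal E$, let $i$ be counted in (2.4), and let $l>j$ satisfy $d_l>a$. Write $s=S_j$ and $x=d_l-d_i\ge d_l-a$. Since $S_{j-g}\le s+g$,
$$\frac{R_{il}f(s+x)}{f(s)}\ge\prod_{g=q}^{J-1}\Big(1+\frac x{s+g}\Big)\ge x\log\frac{s+J}{s+q}\ge x\log\frac\delta{24\varepsilon}.$$
Average (2.3), with $F=f(S_j)$, over $i\le j<l$. By (2.4),
$$\mathbb E\{f(S_j)\}\ge\frac{\delta^2}{32}\log\Big(\frac\delta{24\varepsilon}\Big)\mathbb E\{\mathbf 1_{\mathcal E}f(S_j)\}\ge2\,\mathbb E\{\mathbf 1_{\mathcal E}f(S_j)\}$$
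when $\varepsilon$ is small. Hence $\mathbb E\{\mathbf 1_{\mathcal E}f(S_j)\}\le\mathbb E\{\mathbf 1_{\mathcal E^c}f(S_j)\}\le f(\varepsilon\mu)$. The required probability is therefore at most $f(\varepsilon\mu)/f(\varepsilon\mu/2)\le(3/4)^q$. □

**Lemma 2.4.** *For $x\ge3$, we have $\mathbb P(d_1\le\Delta/x^2)\le4/x$.*

PROOF. Let $\mathcal E_k$ be the event that $k$ is the largest index with $T_k\ge k\Delta/x$. It is invariant under exchanges among the first $k$ entries. If $d_l\ge d_1$, then $R_{1l}\ge d_l/d_1$. So (2.3) gives $\mathbb E\{\mathbf 1_{\mathcal E_k}d_l/d_1\}\le2\mathbb P(\mathcal E_k)$ for $l\le k$. Averaging over $l$ and applying Markov's inequality, we get
$$\mathbb P(\mathcal E_k,\ d_1\le\Delta/x^2)\le2\mathbb P(\mathcal E_k)/x .$$

If no $\mathcal E_k$ occurs, then $S_k\le T_k<k\Delta/x$ for all $k$. An index $l$ with $d_l=\Delta$ then satisfies $l>x$ and $R_{1l}\ge\prod_{k<l}(1+2/k)=l(l+1)/2$. By (2.3), this case has probability at most $\sum_{l>x}2/(l(l+1))\le2/x$. □

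*A single regularity parameter.* For $j<n$, put
$$p_j=d_j/S_j\in[0,1],\qquad\Lambda_j=p_1+\dots+p_j,\qquad\Lambda=\Lambda_N,\qquad\nu_j=\min(j+1,n-j).$$

**Proposition 2.5.** *There is a $K=K(\mathbf d)\ge3$, with $K=\mathcal O(1)$, such that*
$$\log(\Delta/d_1)\le K,\qquad S_j\ge\min(j,n-j)/K,\qquad T_j\le KS_j\quad(j\le N),\tag{2.5}$$
$$\frac{n-j}n\cdot\frac{d_j+1}{S_j}\le\frac{K\log(j+1)}j\quad(1\le j<n),\qquad\sum_{j\le N}p_j^2\le K,\tag{2.6}$$
$$\Lambda_j\le K\log(j+2),\qquad|\Lambda_j-\Lambda|\le K\log(en/\nu_j)\quad(0\le j<n).\tag{2.7}$$

PROOF. By Lemmas 2.2–2.4 and union bounds, each of
$$\max_j\frac{jd_j}{T_j\log(j+1)},\qquad\max_{j<n}\frac{\min(j,n-j)}{S_j},\qquad\log\frac\Delta{d_1}$$
has an exponential tail. Let $K_0$ be the maximum of these variables and $3$. We take $K$ to be a fixed power of $K_0$.

For $j\le N$ we have $T_j\le(K_0+1)S_j$. This gives (2.5) and the case $j\le N$ of (2.6). For $j>N$, use $(n-j)/S_j\le K_0$ and $d_j\le2K_0\log n$.

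For $1\le i\le j\le N$,
$$\Lambda_j-\Lambda_i\le(K_0+1)\sum_{i<k\le j}\frac{d_k}{T_k}\le(K_0+1)\log\frac{T_j}{T_i}.$$
Since $T_j/T_1\le je^{K_0}$ and $T_N/T_j\le n/j$, this proves (2.7) for $j\le N$.

For $k>N$ we have $p_k\le K_0d_k/(n-k)$. By (2.1), the indices $k>N$ with $g\le n-k<2g$ contribute at most $2K_0$ to $\sum p_k$. Summing over dyadic $g$ proves (2.7) for $j>N$. □

**3. Asymptotics of the width and the mode.**

*A martingale decomposition.* We condition on $\mathbf d$. Let $\mathrm{dep}(i)$ be the depth of node $i$, and let
$$Z(u)=\frac1n\sum_iu^{\mathrm{dep}(i)}.$$
Give each slot the depth of the node that will fill it. Let $A_j(u)$ be the average of $u^{\text{depth}}$ over the slots free after step $j$, so that $A_0=1$. The variables $\xi_i=u^{\mathrm{dep}(i)}-A_{i-1}$ are martingale differences. From $S_iA_i=S_{i-1}A_{i-1}+(d_iu-1)u^{\mathrm{dep}(i)}$ we obtain
$$A_i=g_iA_{i-1}+\frac{d_iu-1}{S_i}\,\xi_i,\qquad g_i=1+p_i(u-1).$$
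Write $\Pi_{i,j}=\prod_{i<k\le j}g_k$. Then $\mathbb E\{u^{\mathrm{dep}(i)}\mid\mathbf d\}=\Pi_{0,i-1}$, and solving the recurrence gives
$$Z(u)=\frac1n\sum_{j=0}^{n-1}\Pi_{0,j}+\sum_{i=1}^n\gamma_i\xi_i,\qquad\gamma_i=\frac1n+\frac{d_iu-1}{nS_i}\sum_{j=i}^{n-1}\Pi_{i,j},\tag{3.1}$$
with $\gamma_n=1/n$.

Fix $r\ge2$, put $\rho=1/(100rK)$, and let $\|\cdot\|_r$ be the $L^r$ norm given $\mathbf d$. We consider two regions, each with its own exponent $x$:

(I) $|u-1|\le\rho$, with $x=\Re u-1$;

(II) $|u|=1$ and $|u-1|\ge\rho/4$, with $x=-\rho^2/32$.

**Lemma 3.1.** *In both regions, $\|Z(u)\|_r\le C_rKe^{x\Lambda}$.*

PROOF. We have $|g_k|\le\exp(xp_k+\rho^2p_k^2)$. In (I) this follows from $|1+z|\le\exp(\Re z+|z|^2/2)$. In (II) it follows from $|g_k|^2=1-p_k(1-p_k)|u-1|^2$. Also, $\sum_{k\le j}p_k^2\le K+|\Lambda_j-\Lambda|$. Hence, by (2.7),
$$|\Pi_{i,j}|\le\exp\big(x\Lambda+1+\rho\Lambda_i+2\rho|\Lambda_j-\Lambda|\big)\le Ce^{x\Lambda}(i+2)^{1/100}(en/\nu_j)^{1/50}.$$
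Summing over $j$, separately for $i\le N$ and $i>N$, gives
$$\sum_{j=i}^{n-1}|\Pi_{i,j}|\le Ce^{x\Lambda}(n-i)(i+2)^{3/100}.$$
So the first term of (3.1) is $O(e^{x\Lambda})$. By (2.6) and $e^{-x\Lambda}\le(n+2)^{1/100}$, we also have $|\gamma_i|\le CKe^{x\Lambda}i^{-3/4}$. Next,
$$\|\xi_i\|_r\le2\|u^{\mathrm{dep}(i)}\|_r\le2\exp\Big(\Lambda_{i-1}\frac{(1+\rho)^r-1}r\Big)\le2(i+1)^{1/50}.$$
Burkholder's inequality [7] and Minkowski's inequality give
$$\Big\|\sum\gamma_i\xi_i\Big\|_r\le C_r\Big(\sum|\gamma_i|^2\|\xi_i\|_r^2\Big)^{1/2},$$
and the lemma follows. □

*Fourier inversion.* Put $M(u)=Z(u)e^{-\Lambda(u-1)}$ and
$$B=\max\Big(\frac1\rho,\ \max_{|u-1|\le\rho/2}|M(u)|,\ e^{\rho^2\Lambda/32}\int_{\mathrm{(II)}}|Z(u)|\,|du|\Big).$$
By Cauchy's formula, the middle term is at most twice the average of $|M|$ on $|u-1|=\rho$. Lemma 3.1 and Proposition 2.5 therefore give $\mathbb E\{B^r\}\le C(r,\delta)$.

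The rest of the argument is deterministic. Write $O_B(Y)$ for a quantity bounded by $B^CY$, with $C$ an absolute constant. Since $r$ is arbitrary, it suffices to prove Theorem 1.1 with $O_B$ in place of $\mathcal O$.

First,
$$|m-\Lambda|=|M'(1)|\le2B^2.\tag{3.2}$$
Hence $G(u)=Z(u)e^{-m(u-1)}$ is bounded by $e^4B$ for $|u-1|\le2B^{-2}$. It satisfies $G(1)=1$, $G'(1)=0$ and $G''(1)=v-m$. Thus, for $|u-1|\le B^{-2}$,
$$G(u)=1+\beta_2(1-u)^2+\beta_3(1-u)^3+O_B(|1-u|^4),\tag{3.3}$$
where $\beta_2=(v-m)/2=O_B(1)$ and $\beta_3=O_B(1)$.

On the part of the unit circle where $|u-1|\ge B^{-2}$, the definition of $B$ and (3.2) show that $|Z|$ has integral $O_B(\exp(-mB^{-4}/2))=O_B(m^{-5/2})$. The same is true of $|e^{m(u-1)}|$. Moreover,
$$\int_{|u|=1}|1-u|^s\,|e^{m(u-1)}|\,|du|=O(m^{-(s+1)/2}).$$
Let $P(k)=e^{-m}m^k/k!$ and $\nabla P(k)=P(k)-P(k-1)$. Cauchy's formula now gives $\nabla^sP=O(m^{-(s+1)/2})$ and, uniformly in $k$,
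$$Y_{n,k}/n=P(k)+\beta_2\nabla^2P(k)+\beta_3\nabla^3P(k)+O_B(m^{-5/2}).\tag{3.4}$$
This proves (1.1).

*Mode.* We always have $m\ge1/2$. Markov's inequality applied to the depths gives
$$W_n\ge n/(4m+2),\qquad k^*\le m(4m+2).\tag{3.5}$$
So (1.2) and (1.3) are immediate if $m$ is bounded by a fixed power of $B$. Assume that $m$ exceeds a sufficiently large such power.

Put $y=k-m$. For $|y|\ge2$, we have $P(k)\le P(\lfloor m\rfloor)(1-c\min(1,y^2/m))$. Together with (1.1), this forces $k^*-m=O_B(1)$. Direct calculation gives
$$\frac{\nabla P(k)}{P(k)}=-\frac ym,\qquad\frac{\nabla^2P(k)}{P(k)}=\frac{y^2-k}{m^2},\qquad\frac{\nabla^3P(k)}{P(k)}=-\frac{y^3-3ky+2k}{m^3}.$$
For $y=O_B(1)$, $P(k)$ is of order $m^{-1/2}$, and (3.4) yields
$$\frac{Y_{n,k}}n=P(k)\Big(1-\frac{\beta_2}m+O_B(m^{-2})\Big),\qquad\frac{Y_{n,k}-Y_{n,k-1}}n=P(k)\Big(-\frac ym+O_B(m^{-2})\Big).\tag{3.6}$$
The difference in (3.6) is nonnegative at $k^*$ and nonpositive at $k^*+1$. This proves (1.3).

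*Width.* If $k^*\ne\lfloor m\rfloor$, then these two integers are adjacent and the larger one is $m+O_B(1/m)$. In either case, $P(k^*)=P(\lfloor m\rfloor)(1+O_B(m^{-2}))$. Stirling's formula gives
$$P(\lfloor m\rfloor)=\frac1{\sqrt{2\pi m}}\Big(1-\frac{\{m\}^2-\{m\}+\frac16}{2m}+O(m^{-2})\Big).$$
Inserting this into (3.6) proves (1.2), and with it Theorem 1.1. □

*Proof of Corollary 1.2.* Here probabilities refer to the variety. Since $Z(u)\ge1/n$ for $u>0$, the hypothesis implies $\lambda_n=O(\log n)$. We may therefore still ignore the exceptional event of Lemma 2.1.

By (3.3), $G(u)\ge1/2$ for real $u$ with $|u-1|\le B^{-C}$. Let $x$ be large and take $u=1\pm x^{-1/2}$. If $B^C\le\sqrt x$ and $\pm(m-\lambda_n)>x$, then $Z(u)e^{-\lambda_n(u-1)}\ge e^{\sqrt x}/2$. Markov's inequality gives
$$\mathbb P(|m-\lambda_n|>x)\le\mathbb P(B^C>\sqrt x)+O(e^{-\sqrt x}).$$
Thus $m=\lambda_n+\mathcal O(1)$, and Theorem 1.1 finishes the proof. □

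**4. The average depth.** By (3.2), $m=\Lambda+\mathcal O(1)$. We estimate $\Lambda_j$ for all $j\le N$, as this will also be needed for the height.

*Separating the maximum degree.* Put $\Gamma_j=\sum_{k\le j}1/S_k$. Then
$$\max_{1\le j\le N}\big|\Lambda_j-\Gamma_j-\log(T_j/\Delta)\big|\le K^C.\tag{4.1}$$
To see this, write $\Lambda_j-\Gamma_j=\sum_{k\le j}y_k$, where $y_k=(d_k-1)/S_k=1-S_{k-1}/S_k$.

The indices $k\le K^4$ contribute at most $K^4$ in absolute value. For these indices, (2.5) gives $|\log(T_k/\Delta)|\le CK$. For $k>K^4$, (2.6) gives $|y_k|\le2K\log(k+1)/k\le1/2$, so $y_k=\log(S_k/S_{k-1})+O(y_k^2)$. The logarithms telescope, $\sum y_k^2=O(K^2)$, and $1\le T_j/S_j\le K$. This proves (4.1).

*Small degrees contribute little.*

**Lemma 4.1.** *Under (2.2), the variable $X=\sum_{i\le N}\mathbf 1_{d_i\le D}/S_i$ satisfies $\mathbb E\{X\}\le C$.*

PROOF. Let $L$ be the largest $k\in\{0,\dots,N\}$ with $T_k\le\delta n/2$. For $i\le N$, put
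$$U_i=\sum_{i<k\le L}\frac1{S_k},\qquad F_i=\frac{e^{-U_i/2}}{S_i}.$$
Comparison with $\int_0^\infty e^{-t/2}dt$ gives $\sum_{i\le L}F_i\le2\sqrt e$. By (2.5), $\sum_{L<i\le N}F_i\le K/\delta$. Hence $\sum_i\mathbb E\{F_i\}\le C$.

Suppose that $U_i\ge1$, that $l>L$ and that $d_i\le D<d_l$. Write $x=d_l-d_i\ge d_l-D$. Exchanging $i$ and $l$ does not increase $U_i$, and it replaces $S_i$ by $S_i+x$. Therefore
$$R_{il}F_i(\mathbf d^{il})\ge\frac{e^{-U_i/2}}{S_i}\prod_{i<k\le L}\Big(1+\frac x{S_k}\Big)\ge\frac x{S_i}\,e^{-U_i/2}(2^{U_i}-1)\ge\frac x{2S_i}.$$
We have $\sum_{l>L}(d_l-D)_+\ge\delta n/2$. Summing (2.3) over $l>i$ thus gives
$$\frac\delta4\,\mathbb E\Big\{\frac{\mathbf 1_{d_i\le D,\ U_i\ge1}}{S_i}\Big\}\le\mathbb E\{F_i\}.$$
If $U_i<1$, then $1/S_i\le\sqrt e\,F_i$. Summing over $i$ proves the lemma. □

*Proof of Theorem 1.3.* Clearly $\Lambda_j\ge(D+1)(\Gamma_j-X)$. With (4.1), this gives
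$$0\le\Gamma_j\le D^{-1}\log(T_j/\Delta)+O_P(1)$$
uniformly for $j\le N$. If $\phi$ is not a polynomial, Lemma 2.1 lets us take $D$ arbitrarily large.

If $\phi$ has degree $d$, take $D=d-1$. Then also $\Lambda_j\le(D+1)\Gamma_j$, so (4.1) gives the matching lower bound for $\Gamma_j$. In both cases, for every $\varepsilon>0$,
$$\max_{1\le j\le N}|\Lambda_j-\kappa\log(T_j/\Delta)|\le\varepsilon\log(n/\Delta)+O_P(1).\tag{4.2}$$
Since $N\le T_N\le n$, the estimate for $m_n$ follows. The statements about $W_n$ follow from (1.2). For the lower bound, use (3.5) instead when $m\le(\log n)^{1/3}$. □

**5. The height.**

*Ancestral lines.* Given $\mathbf d$, choose a uniform slot among those free after step $k$. With probability $p_k$ it was opened by node $k$, and we then replace it by the slot that $k$ filled. Otherwise we keep it. Since $k$ filled a uniform slot, in either case the result is uniform among the slots free after step $k-1$.

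Iterating, we see that the events "$k$ is an ancestor of the chosen slot" are independent, with probabilities $p_k$. The same holds for the ancestors $k<j$ of node $j$.

A uniform ordered pair of distinct slots can be traced in the same way. Write $d,S,p$ for $d_k,S_k,p_k$. Until the two lines merge, node $k$ is an ancestor of both, of a specified one only, or of neither with respective probabilities
$$\frac{d(d-1)}{S(S-1)}\le p^2,\qquad p(1-p)\frac S{S-1},\qquad\frac{(S-d)(S-d-1)}{S(S-1)}\le(1-p)^2.\tag{5.1}$$
In the first case the lines merge. In the other cases they continue as a uniform pair of distinct slots.

*Identifying $\ell_n$.* We claim that
$$\max_{1\le j<n}\Big|\frac{\Lambda_j}{\log n}-\ell_n\Big(\frac{\log j}{\log n}\Big)\Big|=o_P(1).\tag{5.2}$$

By Lemma 2.2, with probability tending to one, $d_l\le T_j(\log n)^2/j$ whenever $(\log n)^2\le j\le l$. For such $j$,
$$T_j\le T_j^*\le T_j+j\max_{l\ge j}d_l\le T_j(1+(\log n)^2).$$
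For smaller $j$, we have $T_j^*\le j\Delta\le e^KT_j(\log n)^2$. Thus
$$\max_j\log(T_j^*/T_j)=O_P(\log\log n),\tag{5.3}$$
and (4.2) proves the claim for $j\le N$.

Since $T^*_x/x$ is nonincreasing, $\ell_n$ is $\kappa$-Lipschitz. It therefore remains to show that $\Lambda_{n-1}-\Lambda=O_P(1)$. Put $J=\lfloor\delta n/2\rfloor$. At least $\delta n/2$ leaves have labels $i\le n-J$. For such an $i$, and for $l=n-g$ with $1\le g\le J/2$, the bound $S_k\le n-k$ gives
$$R_{il}\ge\prod_{k=g+1}^J\Big(1+\frac{d_l}k\Big)\ge d_l\,\frac{J-g}{g+1}.$$
Averaging (2.3) over $i$ gives $\mathbb E\{d_{n-g}\}\le Cg/n$. Hence $\sum_{g\le J/2}p_{n-g}\le K\sum_{g\le J/2}d_{n-g}/g$ is tight. The other terms of $\Lambda_{n-1}-\Lambda$ are covered by (2.7). This proves (5.2).

*A deterministic reduction.* The nondecreasing 2-Lipschitz functions on $[0,1]$ that vanish at $0$ form a compact set. On this set, the functional
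$$\mathcal H(\ell)=\int_0^1h(\hat\ell'(t))\,dt$$
is continuous, because uniform convergence of concave functions implies almost everywhere convergence of their derivatives.

By (5.2) and a subsequence argument, it is enough to consider deterministic sequences $\mathbf d$ for which $K$ is bounded and $\Lambda_j/\log n-\ell(\log j/\log n)\to0$ uniformly, for a fixed $\ell$ in this set. We must show that $H_n/\log n\to\mathcal H(\ell)$ in probability. Note that $\hat\ell=\ell$ at $0$ and $1$, and that $\hat\ell$ is locally linear wherever $\hat\ell>\ell$. We use right derivatives.

*Upper bound.* Fix $\varepsilon>0$. Choose a finite subset of $(1,\infty)$ over which the minimum of $(1+y(u-1))/\log u$ is at most $h(y)+\varepsilon$ for all $y\in[0,2]$. Let $u(t)$ be the largest minimizer for $y=\hat\ell'(t)$.

Since $(u-1)/\log u$ increases with $u$, the step function $u(t)$ is nondecreasing. It jumps only where $\hat\ell=\ell$. Let $u_s$ be its value on $(t_{s-1},t_s)$, where $0=t_0<\dots<t_q=1$ and $\hat\ell(t_s)=\ell(t_s)$. Put
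$$b_s=t_s-t_{s-1}+(u_s-1)(\ell(t_s)-\ell(t_{s-1})).$$
Let $X_s(j)$ count the ancestors of $j$ with labels in $(n^{t_{s-1}},n^{t_s}]$. By independence,
$$\mathbb E\Big\{\prod_{i\le s}u_i^{X_i(j)}\Big\}\le n^{b_1+\dots+b_s-t_s+o(1)}.$$
Markov's inequality and a union bound show that, with probability tending to one,
$$\sum_{i\le s}X_i(j)\log u_i\le(b_1+\dots+b_s+o(1))\log n$$
for all $s$ and all $j\le n^{t_s}$. This extends to every node $j$: apply it to the last ancestor of $j$ with label at most $n^{t_s}$, which changes the left side by $O(1)$.

The weights $1/\log u_s$ are positive and nonincreasing. Summation by parts therefore gives
$$\frac{H_n}{\log n}\le\sum_s\frac{b_s}{\log u_s}+o(1)\le\mathcal H(\ell)+\varepsilon+o(1).$$

*Lower bound.* Let $I(u)=u\log u-u+1$. For $y>0$ we have $h(y)=yu$, where $u>1$ solves $yI(u)=1$. Fix $\varepsilon\in(0,1)$, and now define $u(t)>1$ by
$$I(u(t))=\min\{(1-\varepsilon)/\hat\ell'(t),\ 1/\varepsilon\}.$$
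This function is bounded and nondecreasing, and it is locally constant where $\hat\ell>\ell$. Integration by parts gives
$$\int_0^tI(u)\,d\ell\le\int_0^tI(u)\,d\hat\ell\le(1-\varepsilon)t,\qquad\int_0^1u\,d\ell=\int_0^1u\,d\hat\ell.\tag{5.4}$$
The last integral tends to $\mathcal H(\ell)$ as $\varepsilon\to0$.

Let $s_0=\lceil4/\varepsilon^2\rceil$ and $q>s_0$. Let $x_s$, $y_s$ and $I_s$ be the integrals of $u$, $1$ and $I(u)$ against $d\ell$ over $[(s-1)/q,s/q]$. Note that $I_s\le2/(\varepsilon q)$. Put
$$\mathcal B_s=(n^{(s-1)/q},n^{s/q}]\cap\{1,\dots,N\},\qquad k_s=\lfloor x_s\log n\rfloor.$$
Call a slot that is free after step $N$ *good* if it has exactly $k_s$ ancestors in $\mathcal B_s$ for every $s>s_0$.

Let $P_s$ be the probability that a uniform slot meets the condition for $\mathcal B_s$. By (2.6), $p_k\le n^{-c}$ on these blocks. Hence
$$P_s\ge\prod_{k\in\mathcal B_s}(1-p_k)\cdot\frac{\big(\sum_{k\in\mathcal B_s}p_k-k_sn^{-c}\big)^{k_s}}{k_s!}=n^{-y_sI(x_s/y_s)-o(1)}\ge n^{-I_s-o(1)},$$
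where the last step is Jensen's inequality. If $y_s=0$, then $k_s=0$ and the final bound still holds.

Put $P_*=\prod_{s>s_0}P_s$, and let $V$ be the number of good slots. By (2.5) and (5.4), $\mathbb E\{V\}=S_NP_*\ge n^{\varepsilon-o(1)}$.

For the second moment, trace a uniform pair of distinct slots. A good pair has $O(\log n)$ ancestors in the blocks $s>s_0$, where $S_k\ge n^c$. So the factors $S/(S-1)$ in (5.1) multiply to $1+o(1)$. The probability that the pair is good and does not merge in these blocks is therefore at most $(1+o(1))P_*^2$.

The probability that the pair is good and merges in $\mathcal B_s$ is at most
$$(1+o(1))\prod_{i>s}P_i^2\cdot\sum_{k\in\mathcal B_s}p_k^2\cdot\prod_{s_0<i<s}P_i .$$
By (2.6), the middle factor is at most $n^{-(s-1)/q+o(1)}$. By (5.4), the whole expression is then at most
$$P_*^2\,n^{-(s-1)/q+I_1+\dots+I_s+I_s+o(1)}\le P_*^2\,n^{(1-\varepsilon s+2/\varepsilon)/q+o(1)}=o(P_*^2),$$
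since $s>4/\varepsilon^2$.

Thus $\mathbb E\{V^2\}\le(1+o(1))(\mathbb E\{V\})^2$, and a good slot exists with probability tending to one. The node that fills it has depth at least
$$\sum_{s>s_0}k_s=\Big(\int_{s_0/q}^1u\,d\ell-o(1)\Big)\log n .$$
Letting $q\to\infty$ and then $\varepsilon\to0$ proves the lower bound.

Finally, Jensen's inequality gives $\mathcal H(\ell_n)\le h(\ell_n(1))\le h(\kappa)$. This completes the proof of Theorem 1.4. □

**6. Particular varieties.** We now return to the unconditioned model and prove Theorem 1.5. It suffices to establish two facts:

(a) $\hat\ell_n(t)\to at$ uniformly, in probability;

(b) for some $c>0$, $\mathbb P(d_1>n^{1-c})$ decays faster than every power of $n$.

Indeed, (a) and Theorems 1.3 and 1.4 give the three limits in probability. By (b), (2.5) and (4.1), $(\log n)/m_n=\mathcal O(1)$. Then (1.2) gives $W_n\sqrt{\log n}/n=\mathcal O(1)$, and convergence in $L^r$ follows.

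In case (i), both facts are immediate from $j\le T_j^*\le dj$ for $j<n$. We turn to cases (ii) and (iii).

*A lower bound for the total weight.* Let $n!f_n$ be the total weight at size $n$, and put $\tau(z)=\sum f_nz^n$. Then $\tau'=\phi(\tau)$ and $\tau(0)=0$ [4].

Multiplying $\phi_d$ by $c_1c_2^d$ does not change the law of the tree. So we may assume that $\phi$ has radius of convergence $w_0=\infty$ in case (ii) and $w_0=1$ in case (iii), and that $\int_0^{w_0}dw/\phi(w)=1$. By Pringsheim's theorem, the series $\tau$ converges for $|z|<1$, and
$$x=\int_{\tau(1-x)}^{w_0}\frac{dw}{\phi(w)}\qquad(0<x\le1).\tag{6.1}$$
We claim that, as $x\to0$,
$$\phi'(\tau(1-x))\ge x^{-1+o(1)}.\tag{6.2}$$

In case (iii), $\phi(w)=(1-w)^{-\alpha+o(1)}$ and $\phi'(w)=(1-w)^{-\alpha-1+o(1)}$ as $w\uparrow1$. So (6.1) gives
$$1-\tau(1-x)=x^{1/(\alpha+1)+o(1)},\tag{6.3}$$
and (6.2) follows.

In case (ii), write $\tau=\tau(1-x)$. Since $\phi$ grows faster than any polynomial, (6.1) gives $\tau=x^{-o(1)}$. Finite order then gives $\log\phi(4\tau)=x^{-o(1)}$. By convexity of $s\mapsto\log\phi(e^s)$, we have $1\le w\phi'(w)/\phi(w)\le A$ on $[\tau,2\tau]$ for small $x$, where $A=x^{-o(1)}$. Thus $\phi\le e\phi(\tau)$ on $[\tau,\tau(1+1/A)]$. Now (6.1) gives $x\ge\tau/(eA\phi(\tau))\ge1/(eA\phi'(\tau))$, which is (6.2).

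**Lemma 6.1.** *In cases* (ii) *and* (iii), *$f_n\ge\exp(-n^{o(1)})$ along the sizes with $f_n>0$.*

PROOF. The bound $\tau(1-x)=O(1/x)$ gives $f_k=O(k)$. Fix a small $\varepsilon>0$ and take $z=1-n^{\varepsilon-1}$. By (6.2),
$$\sum_kk(k-1)f_kz^{k-2}=\tau''(z)\ge n^{1-\varepsilon-o(1)}\tau'(z).$$
The terms with $k<n^{1-2\varepsilon}$ contribute at most $2n^{1-2\varepsilon}\tau'(z)$. Those with $k>n/2$ contribute $o(1)$. Hence $f_k\ge n^{-3}$ for some $k\in[n^{1-2\varepsilon},n/2]$.

Fix $b\ge2$ with $\phi_b>0$. Then
$$nf_n=[z^{n-1}]\phi(\tau(z))\ge\phi_bf_1^{b-2}f_kf_{n-k-b+1}.$$
The sizes with $f_n>0$ are congruent to $1$ modulo $\gcd\{d:\phi_d>0\}$, and they include all large integers in this class. The size $n-k-b+1$ is in the same class and is at least $n/3$. We can therefore iterate until the size is bounded, which takes $O(n^{2\varepsilon})$ steps. This gives $f_n\ge\exp(-O(n^{2\varepsilon}\log n))$. □

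*Entire functions of finite order.* We have
$$\mathbb E\{2^{d_1}\}=\frac{[z^{n-1}]\phi(2\tau(z))}{nf_n}\le\frac{e\,\phi(2\tau(1-1/n))}{nf_n}\le\exp(n^{o(1)}).$$
This proves (b). With Lemma 2.4, it also gives $\log\Delta=o_P(\log n)$. Since $j\le T_j^*\le j\Delta$ for $j<n$, (a) follows.

*Weights with power behavior.* Define $Q_0(w)=w$ and $Q_j=\phi\,Q_{j-1}'$, so that $Q_j(\tau(z))=\tau^{(j)}(z)$. By the slot construction, the trees with $S_j=s$ have total weight
$$[w^s]Q_j(w)\cdot(n-j)!\,[z^{n-j}]\tau(z)^s.$$
For $j\le n^{1-2\varepsilon}$, take $z=1-jn^{\varepsilon-1}$, $z'=1-j/n$ and $y=\tau(z')/\tau(z)$. Since $|\tau|\le1$ on the unit disc, $\tau^{(j)}(z')\le j!(n/j)^j$. Therefore, by Lemma 6.1,
$$\mathbb E\{y^{S_j}\}\le\frac{(n-j)!}{n!f_n}\,z^{-n}\tau^{(j)}(z')\le\frac{z^{-n}}{f_n}\le e^{3jn^\varepsilon}.$$
By (6.3), $\log y\ge\tau(z')-\tau(z)\ge(j/n)^{1-a}$. Hence
$$\mathbb P(S_j>4n^{1-a+\varepsilon}j^a)\le e^{-jn^\varepsilon}.$$
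Taking $j=1$ proves (b). A union bound, together with $T_j\le n$ for the larger $j$, shows that with probability tending to one,
$$T_j\le5n^{1-a+2\varepsilon}j^a\qquad(1\le j\le n).\tag{6.4}$$

To bound $\Delta$ from below, truncate $\phi$ at degree $D=\lfloor n^{1-a-\varepsilon}\rfloor$, and mark the resulting objects with a tilde. The function $\tilde\tau$ reaches $1+1/D$ at
$$\tilde z=\int_0^{1+1/D}\frac{dw}{\tilde\phi(w)}\ge1+\frac1{D\,\tilde\phi(1+1/D)}=1+n^{-1+\varepsilon(\alpha+1)+o(1)}.$$
By Lemma 6.1, $\mathbb P(\Delta\le D)=\tilde f_n/f_n\le2\tilde z^{-n}/f_n\to0$.

Combining this with (6.4) and (5.3), we obtain $\ell_n(1)\to a$ and $\ell_n(t)\le at+o_P(1)$ uniformly. These imply (a), and Theorem 1.5 is proved. □

*Mobile trees.* For $\phi(w)=1-\log(1-w)$, it is shown in [10, Section 7] that
$$\sum_k\mathbb E\{Y_{n,k}\}u^k=g(u)\,n(\log n)^{u-1}(1+o(1))$$
uniformly near $u=1$, with $g$ analytic. Corollary 1.2 applies with $\lambda_n=\log\log n$ and gives
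$$W_n=\frac n{\sqrt{2\pi\log\log n}}\Big(1+\mathcal O\Big(\frac1{\log\log n}\Big)\Big),\qquad k^*=\log\log n+\mathcal O(1).$$
So these trees satisfy all three width-regularity estimates, on the scale $\log\log n$.

*A variety with no deterministic width.* Start from $1+w^2$ and add terms $\phi_{b_k}w^{b_k}$ one at a time. By Theorem 1.5(i), we can choose an even $b_k$ so large that, for the polynomial built so far and $n=b_k+1$, we have $\mathbb P(W_n\le n/k)\ge1-1/k$.

At this size, the only trees added by the new term are stars. Choose $\phi_{b_k}$ so that they have probability $1/2$. Later terms do not affect this size. Along $n=b_k+1$, the ratio $W_n/n$ then converges in law to a fair Bernoulli variable. A formula for the width that covers all varieties must therefore involve a random parameter.
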